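# Which cocycle deformations preserve K-theory?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprzak defined the deformation of a C\*-algebra by an action of a locally compact abelian group Γ and a 2-cocycle on its dual, and showed that it preserves K-theory when Γ = ℝⁿ. The strongest known extension says that homotopic cocycles give the same K-theory for groups satisfying the Baum–Connes conjecture with coefficients. We prove the converse for every second countable locally compact group, assuming only abstract isomorphisms of K₀-groups. This determines exactly which of Kasprzak's deformations preserve K-theory. We also show that the Baum–Connes hypothesis cannot be dropped: a single one-parameter deformation can have continuum many non-isomorphic K₀-groups.

## 1. Introduction

All locally compact groups and spaces are second countable and Hausdorff. A *cocycle* is a Borel 2-cocycle with values in $\mathbb T$, and a *real cocycle* is one with values in $\mathbb R$. We write $\mathbf e(x)=e^{2\pi i x}$.

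Kasprzak [Ka] associates a C\*-algebra $A^\Psi$ to an action of an abelian group $\Gamma$ on $A$ and a continuous cocycle $\Psi$ on $\hat\Gamma$. Bhowmick, Neshveyev and Sangha [BNS] extended this to a deformation $A_\omega$, defined for a coaction of any locally compact group $G$ on $A$ and any cocycle $\omega$ on $G$. Kasprzak's case is $G=\hat\Gamma$.

### Previous results

Two cocycles are *homotopic* if they are the endpoint values of a Borel cocycle with values in $C([0,1],\mathbb T)$.

* For $\Gamma=\mathbb R^n$ one has $K_*(A^\Psi)\cong K_*(A)$ (Rieffel [Ri], Kasprzak [Ka, Theorem 3.13]).
* If $G$ satisfies the Baum–Connes conjecture with coefficients and $\omega_0,\omega_1$ are homotopic, then $K_*(A_{\omega_0})\cong K_*(A_{\omega_1})$ for every $A$ [BNS, §4]. This builds on Echterhoff–Lück–Phillips–Walters [ELPW] and Yamashita [Ya]. It applies to all amenable groups by [HK].
* Buss and Echterhoff [BE, §7] treat other crossed-product functors, and obtain KK-equivalences under the strong Baum–Connes conjecture. Gillaspy [Gi] asks when homotopy invariance holds for groupoids, and proves it for transformation groups under the Baum–Connes hypothesis.

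These are all sufficient conditions. Individual cocycles that change K-theory are well known, for instance on finite groups and for noncommutative solenoids [LP]. To my knowledge there was no general converse, and it was not known whether homotopy invariance holds for all groups.

### New results

**Theorem A.** *Let $G$ be any locally compact group and let $\omega_0,\omega_1$ be cocycles on $G$. Consider the following conditions.*

1. *$K_*(A_{\omega_0})\cong K_*(A_{\omega_1})$ for every separable $A$ with a coaction of $G$.*
2. *$K_0(A_{\omega_0})\cong K_0(A_{\omega_1})$ as abstract groups for every separable type I algebra $A$ with a coaction of $G$.*
3. *$\omega_1=\omega_0\,\mathbf e(c)$ for a real cocycle $c$.*
4. *$\omega_0$ and $\omega_1$ are homotopic.*

*Then (1) ⇒ (2) ⇒ (3) ⇒ (4). If $G$ satisfies the Baum–Connes conjecture with coefficients, all four conditions are equivalent.*

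The new implication is (2) ⇒ (3). No naturality of the isomorphisms is assumed. In Kasprzak's setting it gives a complete and explicit answer.

**Corollary B.** *Let $\Gamma$ be a locally compact abelian group and $\Psi$ a continuous cocycle on $\hat\Gamma$. Then $K_*(A^\Psi)\cong K_*(A)$ for all separable $\Gamma$-C\*-algebras $A$ if and only if*
$$\Psi(x,y)\overline{\Psi(y,x)}=\mathbf e(b(x,y))$$
*for some continuous alternating biadditive map $b:\hat\Gamma\times\hat\Gamma\to\mathbb R$. In particular:*

* *if $\Gamma$ is totally disconnected, only coboundaries have this property;*
* *if $\Gamma$ is compact, all cocycles have this property if and only if $\Lambda^2\hat\Gamma$ is free abelian.*

For general groups, (3) does not imply (1).

**Theorem C.** *There are a finitely generated torsion-free group $G$, an integer-valued 2-cocycle $c$ on $G$, and a separable C\*-algebra $A$ with a coaction of $G$ with the following property. For every $\varepsilon>0$, the groups $K_0(A_{\mathbf e(tc)})$, $0\le t\le\varepsilon$, fall into continuum many isomorphism classes.*

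The last result removes the coefficient algebra. It uses as a black box the main theorem of the recent preprint [OA], stated in §7. Nothing else in the paper depends on that preprint.

**Theorem D.** *Let $\mathcal T$ be a countable set of irrational numbers. There are a countable torsion-free group $G$ and an integer-valued 2-cocycle $c$ on $G$ such that*
$$K_0\big(C_r^*(G,\mathbf e(tc))\big)\not\cong K_0\big(C^*_r(G)\big)\qquad\text{for all }t\in\mathcal T .$$

To prove Theorem A, we encode a countable diagram of C\*-algebras in the K₀-group of a single algebra. This turns abstract isomorphisms into compatible ones (§§3–4). Determinant line bundles then produce a logarithm of the cocycle (§5).

## 2. Conventions

We use two facts from [BNS, §3]. For the dual coaction on a reduced crossed product, and for an arbitrary coaction respectively,
$$(B\rtimes_rG)_\omega\cong B\rtimes_{r,\omega}G,\qquad (A_\omega)_\nu\cong A_{\omega\nu}.\tag{2.1}$$

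Call $\omega$ *exponential* if $\omega=\mathbf e(c)$ for a real cocycle $c$. Coboundaries are exponential, since Borel functions have Borel logarithms. We may therefore assume that cocycles are normalized.

Let $\tilde G=\mathbb T\times G$ be Mackey's locally compact central extension defined by $\omega$. Its Borel section $s(g)=(1,g)$ satisfies $s(g)s(h)=\omega(g,h)s(gh)$.

The full twisted crossed product $B\rtimes_\omega G$ is the direct summand of $B\rtimes\tilde G$ on which each $z\in\mathbb T$ acts as the scalar $z$. It is exact in $B$ and commutes with suspensions and $c_0$-sums.

A *proper $G$-space* is a locally compact space with a proper action. For such a space $X$, the algebra $C_0(X)\rtimes_\omega G$ is separable, is of type I, and equals the reduced twisted crossed product. These are standard facts about the proper action of $\tilde G$. Put
$$K^\omega(X)=K_0(C_0(X)\rtimes_\omega G),\qquad K(X)=K_0(C_0(X)\rtimes G).$$
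Both groups are countable.

## 3. Two lemmas on abelian groups

Call an abelian group $N$ *dual-free* if $\operatorname{Hom}(N,\mathbb Z)=0$. This property passes to quotients, sums and extensions. So every abelian group $M$ has a largest dual-free subgroup $\rho M$, and $\overline M=M/\rho M$ has no nonzero dual-free subgroup. Both $M\mapsto\rho M$ and $M\mapsto\overline M$ are additive functors.

For a set $S$ of primes put
$$R_S=\mathbb Z+\sum_{p\in S}p^{-1}\mathbb Z\subset\mathbb Q.$$
Rank means torsion-free rank.

**Lemma 3.1.** *If $M$ is countable, then $\overline M$ is free, and $\operatorname{Hom}(\rho M,R_S)=0$ for some infinite set $S$ of primes.*

*Proof.* We first observe that a countable group with no nonzero dual-free subgroup of finite rank is free. Indeed, it is torsion-free. Each nonzero subgroup of finite rank splits off $\mathbb Z$, and so is free by induction on the rank. Pontryagin's criterion [Fu, §19] says that a countable torsion-free group whose finite-rank subgroups are free is itself free. This gives the first assertion, which is classical.

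Now construct a continuous well-ordered chain of subgroups $N_\alpha\subset\rho M$, starting from $N_0=0$. If $N_\alpha\ne\rho M$, then $\rho M/N_\alpha$ is nonzero and dual-free, hence not free. By the observation we can choose $N_{\alpha+1}$ so that $N_{\alpha+1}/N_\alpha$ is nonzero, dual-free and of finite rank. The chain reaches $\rho M$ at a countable ordinal.

There are only countably many nonzero homomorphisms from the groups $N_{\alpha+1}/N_\alpha$ to $\mathbb Q$, and none has cyclic image.

Take an uncountable family of infinite sets of primes with pairwise finite intersections. For distinct members $S,S'$, the group $R_S\cap R_{S'}=R_{S\cap S'}$ is cyclic. So each of our countably many images lies in at most one $R_S$, and we can choose $S$ such that $R_S$ contains none of them. Transfinite induction gives $\operatorname{Hom}(N_\alpha,R_S)=0$ for all $\alpha$. ∎

A *system* is a countable abelian group $M$ with endomorphisms $f_1,f_2,\dots$, where $f_1=0$ and $f_2=\mathrm{id}$. Then $\rho M$ and $\overline M$ are also systems.

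Fix an infinite set $S$ of primes and a partition $S=\bigsqcup_{i\ge0}S_i$ into infinite sets. For $p\in S$ define a split injection $j_p:M\to M^2$ by
$$j_p(m)=(0,m)\quad(p\in S_0),\qquad j_p(m)=(m,f_im)\quad(p\in S_i,\ i\ge1).$$
Let $T(M)$ be the cokernel of
$$\partial:\bigoplus_{p\in S}M\longrightarrow M^2\oplus\bigoplus_{p\in S}M,\qquad \partial\big((m_p)_p\big)=\Big(\sum_pj_p(m_p),\ (pm_p)_p\Big).$$

The map $\partial$ is injective. Indeed, if $(m_p)$ is in its kernel, then the elements $j_p(m_p)$ are killed by distinct primes and have sum zero, so they all vanish. The functor $T$ is right exact on systems.

The next lemma uses the classical idea of marking subspaces by divisibility, due to Corner and Brenner–Butler; see [BB] and [Fu].

**Lemma 3.2.** *Let $(M,f_i)$ and $(M',f_i')$ be systems such that $\operatorname{Hom}(\rho M\oplus\rho M',R_S)=0$. If $T(M)\cong T(M')$ as groups, then $\overline M\cong\overline{M'}$ as systems.*

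*Proof.* Put $L=\overline M$ and $V=L\otimes\mathbb Q$, and define $L',V'$ likewise. We repeatedly use the following fact, for $L$ and for $L^2$:
$$\sum_p p^{-1}l_p\in L\ \text{ with all } l_p\in L\quad\Longrightarrow\quad l_p\in pL\ \text{ for all }p.\tag{3.1}$$
Since the $j_p$ are split, (3.1) shows that $(v,(l_p))\mapsto v-\sum p^{-1}j_p(l_p)$ induces an identification
$$T(L)=L^2+\sum_{p\in S}p^{-1}j_p(L)\ \subset\ V^2 .$$

*Step 1: passing to $L$.* The group $T(L)$ lies in $R_SL^2$, which is a direct sum of copies of $R_S$. So homomorphisms to $R_S$ separate its points.

On the other hand, the cokernel of $(\rho M)^2\to T(\rho M)$ is torsion, so $\operatorname{Hom}(T(\rho M),R_S)=0$. By right exactness, the kernel of $T(M)\to T(L)$ is therefore the common kernel of all homomorphisms $T(M)\to R_S$.

The same holds for $M'$. Hence the given isomorphism induces an isomorphism $T(L)\to T(L')$. Extend it to a $\mathbb Q$-linear isomorphism $\Phi:V^2\to V'^2$.

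*Step 2: recovering the endomorphisms.* Let $W_0=0\oplus V$, and for $i\geq1$ let $W_i\subset V^2$ be the graph of $f_i$. We claim that $v\in T(L)$ lies in $W_i$ if and only if $v\in pT(L)$ for all but finitely many $p\in S_i$.

Neither condition changes when $v$ is multiplied by a nonzero integer, so assume $v=(v_1,v_2)\in L^2$. If $v\in W_i$, then $v\in j_p(L)\subset pT(L)$ for all $p\in S_i$. Conversely, $v\in pT(L)$ implies $v\in j_p(L)+pL^2$ by (3.1). So $v_2-f_iv_1$, or $v_1$ when $i=0$, is divisible by infinitely many primes in the free group $L$. It therefore vanishes, which proves the claim.

Thus $\Phi(W_i)=W_i'$ for all $i$. The cases $i=0,1,2$ give $\Phi=\theta\oplus\theta$ for an isomorphism $\theta:V\to V'$. The remaining cases give $\theta f_i=f_i'\theta$.

*Step 3: recovering the lattice.* By (3.1),
$$T(L)\cap W_0=0\oplus R_{S_0}L.$$
The projection of $T(L)$ to the first coordinate is $R_{S\setminus S_0}L$. Since $R_{S_0}L\cap R_{S\setminus S_0}L=L$, we conclude that $\theta(L)=L'$. ∎

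## 4. From abstract isomorphisms to compatible ones

In this section and the next we assume:
$$K^\omega(Y)\cong K(Y)\quad\text{for every proper $G$-space }Y.\tag{H}$$

**Proposition 4.1.** *Assume (H). Let $X_0\to X_1\to\cdots$ be proper $G$-maps between proper $G$-spaces. Then there are isomorphisms*
$$\theta_n:\overline{K(X_n)}\to\overline{K^\omega(X_n)}$$
*that commute with the pull-back maps.*

*Proof.* Let $D=\bigoplus_nC_0(X_n)$. Let $\varphi_1=0,\ \varphi_2=\mathrm{id},\ \varphi_3,\dots$ be a list of equivariant \*-endomorphisms of $D$ that includes the projections onto the summands and the pull-backs
$$D\to C_0(X_{n+1})\to C_0(X_n)\subset D.$$
They make $M=K_0(D\rtimes G)$ and $M'=K_0(D\rtimes_\omega G)$ into systems. It suffices to show that $\overline M\cong\overline{M'}$ as systems.

Choose $S$ by applying Lemma 3.1 to $M\oplus M'$, and partition it as in §3. Define $J_p:D\to D^2$ by the formulas for $j_p$, with $\varphi_i$ in place of $f_i$.

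Choose disjoint open intervals $I_1,I_2,\ldots\subset\mathbb R$. Increasing homeomorphisms $I_k\cong\mathbb R$ give \*-endomorphisms $\iota_k$ of $C_0(\mathbb R)$. These have orthogonal ranges, and each is homotopic to the identity. Write $\Sigma D=C_0(\mathbb R)\otimes D$ and put
$$E=\bigoplus_{p\in S}\Sigma D,\qquad F=(\Sigma D)^2\oplus\bigoplus_{p\in S}\Sigma D .$$

Define $\phi:E\to F$ on the $p$-th summand of $E$ by two components: the map $\iota_p\otimes J_p$ into $(\Sigma D)^2$, and the map $\sum_{k=1}^p\iota_k\otimes\mathrm{id}$ into the $p$-th summand of $F$. Different summands have orthogonal images, so $\phi$ is an equivariant \*-homomorphism.

For $\nu\in\{1,\omega\}$, the map induced by $\phi$ on $K_{i+1}(\,\cdot\rtimes_\nu G)$ is the map $\partial$ of the system $K_i(D\rtimes_\nu G)$. It is injective in both degrees. Consider the mapping cone
$$C=\{(a,f)\in E\oplus C_0((0,1],F):f(1)=\phi(a)\}.$$
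Its six-term exact sequence gives
$$K_0(C\rtimes G)\cong T(M),\qquad K_0(C\rtimes_\omega G)\cong T(M').$$

The algebra $C$ is separable and commutative, say $C=C_0(Y)$. An action $\alpha$ on a commutative C\*-algebra is proper on the spectrum exactly when all the functions $g\mapsto\|a\alpha_g(b)\|$ vanish at infinity. This property passes to $c_0$-sums, suspensions, cones and invariant subalgebras. So $Y$ is a proper $G$-space.

By (H), $T(M)\cong T(M')$, and Lemma 3.2 finishes the proof. ∎

## 5. Proofs of Theorem A and Corollary B

### Determinants

Let $X$ be a proper $G$-space with $X/G$ compact. Any $G$-map between such spaces is proper. Let $\operatorname{Pic}(X)$ be the group of isomorphism classes of $\tilde G$-equivariant complex line bundles on $X$.

An invariant section of such a bundle over a closed invariant subset extends to an invariant section on $X$: extend it arbitrarily, then average with a cutoff function. This has two consequences.

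**(a)** The restrictions of an equivariant line bundle on $X\times[0,1]$ to the slices $X\times\{t\}$ are all isomorphic. Indeed, an isomorphism over one slice extends to nearby slices, because $X/G$ is compact.

**(b)** If all stabilizers $\tilde G_x$ act trivially on the fibres, the bundle is pulled back from $X/G$. Indeed, it then has a nowhere vanishing invariant section on each orbit, and hence near each orbit.

**Lemma 5.1.** *There are homomorphisms $\det:K^\omega(X)\to\operatorname{Pic}(X)$ and $\operatorname{ind}_x:K^\omega(X)\to\mathbb Z$, for $x\in X$, which are natural for $G$-maps and have the following properties.*

1. *The function $x\mapsto\operatorname{ind}_x\xi$ is locally constant and $G$-invariant, and $z\in\mathbb T$ acts on $(\det\xi)_x$ by $z^{\operatorname{ind}_x\xi}$.*
2. *For $X=G$, the map $\operatorname{ind}_x$ is an isomorphism.*
3. *If $X/G$ is a finite CW complex, then $\det(\rho K^\omega(X))$ is finite.*

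*Proof.* Let
$$H=\{\zeta\in L^2(\tilde G):\zeta(z^{-1}k)=z\zeta(k)\text{ for }z\in\mathbb T\}.$$
Let $\lambda$ and $U$ be the left and right regular representations of $\tilde G$ on $H$. Thus $\lambda_z=z$ and $U_z=z^{-1}$.

For $x\in X$, let $f\in C_0(X)$ act on $H$ as multiplication by $k\mapsto f(kx)$. Together with $\lambda$, this defines a representation $\pi_x$ of $B=C_0(X)\rtimes_\omega G$, and
$$\pi_{kx}(a)=U_k\pi_x(a)U_k^*.$$
The operators $\pi_x(a)$ are compact and depend norm-continuously on $x$. This follows from properness when $a$ is the product of an element of $C_c(X)$ and an element of $C_c(\tilde G)$, and by density in general. For $X=G$, $\pi_x$ is the Stone–von Neumann isomorphism $B\cong\mathcal K(H)$.

Write $\xi\in K_0(B)$ as $[P]-[Q]$, where $P\in M_m(B^+)$ is a projection and $Q\in M_m(\mathbb C)$ is its scalar part. Put $P_x=\pi_x(P)$. Then
$$F_x=QP_x:P_xH^m\to QH^m$$
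is a norm-continuous, $U$-equivariant family of Fredholm operators. Let $\operatorname{ind}_x\xi$ be its index. Let $\det\xi$ be its Quillen determinant line bundle [Qu], with fibres
$$(\Lambda^{\rm top}\ker F_x)^*\otimes\Lambda^{\rm top}\operatorname{coker}F_x .$$

We recall the topology. For $0<\epsilon<1$, consider the invariant open set on which $\epsilon\notin\operatorname{sp}(F_x^*F_x)$. There the determinant line is identified with $(\Lambda^{\rm top}V_x)^*\otimes\Lambda^{\rm top}W_x$, where $V_x$ and $W_x$ are the spectral subspaces of $F_x^*F_x$ and $F_xF_x^*$ for $[0,\epsilon)$. These subspaces form equivariant vector bundles of finite rank. So $\tilde G$ acts continuously on $\det\xi$.

Direct sums give tensor products, a pair with $P=Q$ gives the trivial bundle, and homotopic projections give isomorphic bundles by (a). Hence $\det$ is a well-defined homomorphism on $K_0(B)$. Naturality, (1) and (2) follow from the construction.

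For (3), the stabilizer $\tilde G_x$ is compact, and the equivariant index of $F_x$ defines a homomorphism from $K^\omega(X)$ to the representation ring $R(\tilde G_x)$. This ring is a free abelian group, so the homomorphism vanishes on $\rho K^\omega(X)$.

Thus for $\xi\in\rho K^\omega(X)$, the kernel and cokernel of $F_x$ are isomorphic $\tilde G_x$-modules, and $\tilde G_x$ acts trivially on $(\det\xi)_x$. By (b), $\det(\rho K^\omega(X))$ lies in the image of the finitely generated group $H^2(X/G;\mathbb Z)$. It is therefore finitely generated and dual-free, hence finite. ∎

### Constructing the real cocycle

**Theorem 5.2.** *If (H) holds, then $\omega$ is exponential.*

*Proof. Step 1: test spaces.* Let $Z$ be the space of positive Radon measures on $G$ with total mass in $(\frac12,1]$, with the weak-\* topology. It is a proper $G$-space [KS, §4]. It is convex, hence contractible.

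By Abels' slice theorem [Ab], $Z$ is covered by invariant open sets that admit $G$-maps to spaces $G/L$ with $L$ compact. Since $Z/G$ is paracompact, there is a subordinate invariant partition of unity. Thus $Z$ is a numerable proper $G$-space. By [Lü, §3], the universal numerable proper $G$-space is $G$-homotopy equivalent to a $G$-CW complex $\underline EG$ with compact stabilizers. We obtain a $G$-map $\psi:Z\to\underline EG$.

Exhaust $Z$ by increasing nonempty relatively compact open sets $O_n$, $n\geq1$, and put $Z_n=GO_n$. Choose increasing finite $G$-subcomplexes $X_n\subset\underline EG$ such that $\psi(Z_n)\subset X_n$ and $X_n/G$ is connected. Each $X_n$ is a proper $G$-space, and $X_n/G$ is a finite CW complex. Put $X_0=G$, and map it to $X_1$ by an orbit map. We denote all pull-back maps by $r$.

*Step 2: a line bundle on $Z$.* A cutoff function on $X_n$ defines the usual projection in $C_0(X_n)\rtimes G$. Its class $1_n\in K(X_n)$ does not depend on the cutoff function, and $r(1_{n+1})=1_n$. The class $1_0$ generates $K(G)=\mathbb Z$.

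Take the isomorphisms $\theta_n$ of Proposition 4.1, and choose $\xi_n\in K^\omega(X_n)$ lifting $\theta_n(\overline{1_n})$. Then
$$r\xi_{n+1}-\xi_n\in\rho K^\omega(X_n),$$
and $\xi_0$ generates $K^\omega(G)=\mathbb Z$. After changing all signs if necessary, $\xi_0$ has index $1$. Indices vanish on $\rho K^\omega(X_n)$ and $X_n/G$ is connected, so $\operatorname{ind}_x\xi_n=1$ for all $n$ and all $x\in X_n$.

By Lemma 5.1, the sets
$$\mathcal P_n=\det\big(\xi_n+\rho K^\omega(X_n)\big)\subset\operatorname{Pic}(X_n)$$
are finite and nonempty, and $r\mathcal P_{n+1}\subset\mathcal P_n$. So their inverse limit is nonempty. This gives equivariant line bundles $\mathcal L_n$ on $X_n$ with $\mathcal L_{n+1}|_{X_n}\cong\mathcal L_n$, on which $z\in\mathbb T$ acts as the scalar $z$.

Pull these bundles back to the increasing open sets $Z_n$ and glue them successively. We obtain a $\tilde G$-equivariant line bundle $\mathcal L$ on $Z$ on which $z$ acts as $z$.

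*Step 3: logarithms.* Since $Z$ is contractible and paracompact, $\mathcal L$ is trivial as an ordinary line bundle. Write the action in a trivialization and take its phase. This gives a continuous function $u:\tilde G\times Z\to\mathbb T$ with
$$u(kl,y)=u(k,ly)u(l,y),\qquad u(zk,y)=z\,u(k,y).$$
Hence
$$u(s(g),hy)\,u(s(h),y)=\omega(g,h)\,u(s(gh),y).\tag{5.1}$$

Fix $y_0\in Z$. Contracting $Z$ to $y_0$ shows that the function $u(k,y)/u(k,y_0)$ on $\tilde G\times Z$ is homotopic to $1$. It therefore has a continuous logarithm. Adding a Borel logarithm of $u(s(g),y_0)$, we obtain real numbers $b_g(y)$, Borel in $(g,y)$ and continuous in $y$, with $\mathbf e(b_g(y))=u(s(g),y)$. Put
$$c(g,h)=b_g(hy)+b_h(y)-b_{gh}(y).$$

By (5.1), $\mathbf e(c(g,h))=\omega(g,h)$. Since $Z$ is connected, $c(g,h)$ does not depend on $y$. The function $c$ is Borel. Finally, $c(g,h)+c(gh,k)$ and $c(g,hk)+c(h,k)$ both equal
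$$b_g(hky)+b_h(ky)+b_k(y)-b_{ghk}(y).$$
So $c$ is a real cocycle. ∎

**Proof of Theorem A.** The implication (1) ⇒ (2) is trivial. For (3) ⇒ (4), use the homotopy $\omega_0\mathbf e(tc)$. Under the Baum–Connes hypothesis, (4) ⇒ (1) is the theorem of [BNS] quoted in §1.

Assume (2) and put $\omega=\bar\omega_0\omega_1$. For a proper $G$-space $Y$, the algebra $A=C_0(Y)\rtimes_{\bar\omega_0}G$ is separable and of type I. Give it the dual coaction. By (2.1),
$$A_{\omega_0}\cong C_0(Y)\rtimes G,\qquad A_{\omega_1}\cong C_0(Y)\rtimes_\omega G.$$
So (H) holds, and Theorem 5.2 gives (3). ∎

**Proof of Corollary B.** By Theorem A, the invariance property holds exactly when $\Psi$ is exponential.

If $\Psi=\mathbf e(c)$, then $b(x,y)=c(x,y)-c(y,x)$ is alternating, biadditive and Borel. Borel homomorphisms are continuous, so $b$ is separately continuous. By Baire's theorem and biadditivity it is jointly continuous.

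Conversely, given $b$, the cocycle $\Psi\,\mathbf e(-b/2)$ is symmetric, hence a coboundary [Kl]. So $\Psi$ is exponential.

If $\Gamma$ is totally disconnected, then $\hat\Gamma$ is a union of compact subgroups, which forces $b=0$.

If $\Gamma$ is compact, antisymmetrization identifies $H^2(\hat\Gamma,\mathbb T)$ with $\operatorname{Hom}(\Lambda^2\hat\Gamma,\mathbb T)$. All these homomorphisms lift to $\mathbb R$ exactly when $\operatorname{Ext}(\Lambda^2\hat\Gamma,\mathbb Z)=0$. For countable groups this is equivalent to freeness, by Stein's theorem [Fu, §99]. ∎

## 6. Proof of Theorem C

We use spectral projections of expanders, following the idea of Higson–Lafforgue–Skandalis [HLS]. The parameter $t$ will switch the individual expanders on and off. Divisibility in $K_0$ will record which ones are off.

### The group and the cocycle

We use three published results.

* There are finite connected 6-regular graphs $\Theta_n$, $n\geq1$, with girth tending to infinity, bounded ratio of diameter to girth, and second largest adjacency eigenvalue at most $2\sqrt5$ [LPS].
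* Each $\Theta_n$ has an edge function $\epsilon_n$ with values in $\{0,1\}$ such that the adjacency matrix signed by $(-1)^{\epsilon_n}$ has all eigenvalues at most $2\sqrt5$ [MSS].
* After passing to a subsequence, $\bigsqcup\Theta_n$ has an orientation and a labelling by a finite alphabet $\mathcal A$ satisfying the graphical $C'(1/6)$ condition [Os, Theorem 2.7].

Let $F$ be the free group on $\mathcal A$, let $N$ be the normal subgroup generated by the labels of closed paths, and put $G=F/N$.

By Gruber's results on graphical $C(6)$ presentations [Gr, §1.2], each $\Theta_n$ embeds in the Cayley graph of $G$ as a labelled graph. We fix such embeddings, so that an edge labelled $s$ goes from $x$ to $xs$. By the same results, the presentation whose relators are read on free bases of the groups $\pi_1(\Theta_n)$ is aspherical. So $G$ is torsion-free, and $N/[F,N]$ is free abelian on these relators. In other words,
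$$N/[F,N]\cong\bigoplus_nH_1(\Theta_n;\mathbb Z).$$

Let $a_n$ be the integral 1-cochain on $\Theta_n$ that equals $100^n\epsilon_n$ on positively oriented edges. By the last formula there is a homomorphism $\chi:N\to\mathbb Z$, invariant under conjugation by $F$, that sends the label of each closed path $\gamma$ in $\Theta_n$ to $a_n(\gamma)$.

Choose a section $\sigma:G\to F$ with $\sigma(1)=1$. Define an integer-valued 2-cocycle by
$$c(g,h)=\chi\big(\sigma(g)\sigma(h)\sigma(gh)^{-1}\big).$$
Let $u_g$ be the canonical unitaries of a crossed product twisted by $\mathbf e(tc)$. For $w\in F$ with image $g\in G$, put
$$v_w=\mathbf e\big(t\chi(w\sigma(g)^{-1})\big)\,u_g.$$
Conjugation invariance of $\chi$ gives
$$v_wv_{w'}=v_{ww'},\qquad v_w=\mathbf e(t\chi(w))\ \text{ for }w\in N.\tag{6.1}$$

### The algebra

Let $p_1,p_2,\dots$ be the primes, and let $\mathcal U_n=\bigotimes_{k\ne n}M_{p_k}$. The class $[1]\in K_0(\mathcal U_n)$ is not divisible by $p_n$.

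Let $\kappa_k:M_{p_k}\to\prod_n\mathcal U_n$ be the canonical inclusion in each coordinate $n\neq k$, and zero in coordinate $k$. Let $D$ be the C\*-algebra generated by $1$ and the images of all the $\kappa_k$.

Let $G$ act on $\prod_n(c_0(G)\otimes\mathcal U_n)$ by right translation. For $s\in\mathcal A$, let $f_s$ be the element whose $n$-th coordinate is the indicator function of the set of initial vertices of the $s$-labelled edges of $\Theta_n$.

Let $B$ be the C\*-algebra generated by all translates of the elements $f_sd$, with $s\in\mathcal A$ and $d\in D$. It is separable, and $D$ acts on it by $G$-invariant multipliers. Put $A=B\rtimes_rG$, with the dual coaction. By (2.1),
$$A_t:=B\rtimes_{r,\mathbf e(tc)}G\cong A_{\mathbf e(tc)}.$$

The coordinate maps induce \*-homomorphisms
$$\pi_n:A_t\to\big(c_0(G)\rtimes_{r,\mathbf e(tc)}G\big)\otimes\mathcal U_n\cong\mathcal K(\ell^2G)\otimes\mathcal U_n .$$
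They are jointly faithful, because they are jointly faithful on $B$ and intertwine the faithful conditional expectations. Put
$$h_t=\sum_{s\in\mathcal A}(f_sv_s+v_s^*f_s)\in A_t .$$
This self-adjoint element commutes with $D$.

We compute $\pi_n(h_t)$. For a positively oriented edge $(x,y)$ of $\Theta_n$ with label $s$, put
$$w_{xy}=\mathbf e(-ta_n(x,y))\,\delta_xv_s,\qquad w_{yx}=w_{xy}^*.$$
Then $w_{xy}$ is a partial isometry from the rank-one projection $\delta_y$ to $\delta_x$. By (6.1), the product of these partial isometries along any closed path at $x$ equals $\delta_x$. So their products along paths form a system of matrix units indexed by the vertices of $\Theta_n$.

In these matrix units, $\pi_n(h_t)=H_n(t)\otimes1$, where $H_n(t)$ has entry $\mathbf e(ta_n(x,y))$ at adjacent vertices $x,y$, and $0$ elsewhere.

### Recovering the parameter

For $J\subset\{1,2,\dots\}$ put
$$t=t_J=\tfrac12\sum_{k\in J}100^{-k}.$$
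Then
$$100^nt\equiv\tfrac12 1_J(n)+\eta_n\pmod{\mathbb Z},\qquad0\le\eta_n\le\tfrac1{198}.$$
Estimating row and column sums shows that $H_n(t)$ is within $6\cdot2\pi/198<0.2$, in operator norm, of

* the signed adjacency matrix, if $n\in J$;
* the ordinary adjacency matrix, if $n\notin J$.

Since $2\sqrt5<4.5$, no $H_n(t)$ has spectrum in $(4.7,5.8)$. By joint faithfulness, neither does $h_t$. Hence $P=1_{(5,\infty)}(h_t)$ is a projection in $A_t$, and it commutes with $D$.

If $n\notin J$, then $\pi_n(P)$ is a rank-one projection tensored with $1$. Its class is $[1]\in K_0(\mathcal U_n)$, so $[P]$ is not divisible by $p_n$ in $K_0(A_t)$.

If $n\in J$, then $\pi_n(P)=0$, so $P=P\kappa_n(1)$ by joint faithfulness. Thus $P$ is the sum of the $p_n$ equivalent orthogonal projections $P\kappa_n(e_{ii})$.

Consequently
$$J=\{n:[P]\in p_nK_0(A_{t_J})\}.$$
For a fixed countable abelian group $M$, only countably many sets have the form $\{n:m\in p_nM\}$ with $m\in M$. The groups $K_0(A_t)$ are countable, so the map sending $J$ to the isomorphism class of $K_0(A_{t_J})$ is countable-to-one. For every $\varepsilon>0$ there are continuum many $J$ with $t_J\le\varepsilon$. This proves Theorem C. ∎

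## 7. Proof of Theorem D

We use the following input.

**Theorem ([OA, main theorem]).** *There are a finitely generated torsion-free group $\Lambda$, a subgroup $\mathbb Z^2\subset\Lambda$, and a class in $H^2(\Lambda;\mathbb Z)$ that pairs to $1$ with the fundamental class of $\mathbb Z^2$, such that the rank-zero Bott generator $\beta\in K_0(C^*(\mathbb Z^2))$ maps to zero in $K_0(C_r^*(\Lambda))$.*

Represent this class by a normalized integer-valued cocycle $c$. Put
$$E_t=C^*(\mathbb Z^2,\mathbf e(tc))\subset V_t=C_r^*(\Lambda,\mathbf e(tc)),$$
and let $I_t$ be the kernel of $K_0(E_t)\to K_0(V_t)\otimes\mathbb Q$.

The canonical trace detects $[1]$, so $I_0=\mathbb Z\beta$. For irrational $t$, the algebra $E_t$ is an irrational rotation algebra, whose trace is injective on $K_0$ [PV]. This trace extends to $V_t$, so $I_t=0$.

For a nonzero subgroup $R\subset\mathbb Q$, consider the countable torsion-free group
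$$G=(\Lambda\times\mathbb Q)*_{\mathbb Z^2\times R}(\Lambda\times\mathbb Q).$$
Pull $c$ back along the homomorphism $G\to\Lambda$ that is the projection on each factor. Then $C^*_r(G,\mathbf e(tc))$ is the reduced amalgamated free product of two copies of $V_t\otimes C^*(\mathbb Q)$ over $E_t\otimes C^*(R)$.

By Fima–Germain [FG, Theorem 4.1], together with the KK-equivalence of full and reduced amalgamated free products [FG, Ha], the suspension of this algebra is KK-equivalent to the mapping cone $C$ of the diagonal inclusion
$$E_t\otimes C^*(R)\to\big(V_t\otimes C^*(\mathbb Q)\big)^2 .$$
Thus $K_0(C^*_r(G,\mathbf e(tc)))\cong K_1(C)$.

Let $\mathcal J_R\subset C^*(R)$ be the kernel of the trivial character. The trivial characters of $R$ and $\mathbb Q$ give a split exact sequence
$$0\to C'\to C\to C_t\to0.$$
Here $C_t$ is the cone of $E_t\to V_t^2$, and $C'$ is the cone of $E_t\otimes\mathcal J_R\to(V_t\otimes\mathcal J_{\mathbb Q})^2$. The countable group $N_t=K_1(C_t)$ does not depend on $R$.

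Writing $R$ as an increasing union of cyclic groups gives natural isomorphisms $K_i(B\otimes\mathcal J_R)\cong K_{i+1}(B)\otimes R$ for every C\*-algebra $B$. The exact sequence of the cone $C'$ therefore reads
$$(K_1(V_t)\otimes\mathbb Q)^2\to K_1(C')\to K_0(E_t)\otimes R\to(K_0(V_t)\otimes\mathbb Q)^2 .$$
The image $\Delta_t$ of the first map is divisible, hence a direct summand. The kernel of the last map is $I_t\otimes R$, because $R$ is flat. We obtain
$$M_t:=K_0\big(C_r^*(G,\mathbf e(tc))\big)\cong N_t\oplus\Delta_t\oplus(I_t\otimes R).$$

Now apply Lemma 3.1 to $\bigoplus_{t\in\mathcal T}N_t$ to obtain $S$, and take $R=R_S$. This group is dual-free and has no nonzero divisible subgroup.

For $t\in\mathcal T$ we have $I_t=0$, so $\operatorname{Hom}(\rho M_t,R)=0$. For $t=0$, the group $R$ is a direct summand of $\rho M_0$, so $\operatorname{Hom}(\rho M_0,R)\ne0$. Hence $M_t\not\cong M_0$ for every $t\in\mathcal T$. ∎

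## References

[Ab] H. Abels, *A universal proper G-space*, Math. Z. 159 (1978).

[BB] S. Brenner, M. C. R. Butler, *Endomorphism rings of vector spaces and torsion free abelian groups*, J. London Math. Soc. 40 (1965).

[BE] A. Buss, S. Echterhoff, *A new approach to deformation of C\*-algebras via coactions*, arXiv:2305.09997.

[BNS] J. Bhowmick, S. Neshveyev, A. Sangha, *Deformation of operator algebras by Borel cocycles*, J. Funct. Anal. 265 (2013); arXiv:1207.2560.

[ELPW] S. Echterhoff, W. Lück, N. C. Phillips, S. Walters, *The structure of crossed products of irrational rotation algebras by finite subgroups of SL₂(ℤ)*, J. Reine Angew. Math. 639 (2010).

[FG] P. Fima, E. Germain, *The KK-theory of amalgamated free products*, Adv. Math. 369 (2020); arXiv:1510.02418.

[Fu] L. Fuchs, *Infinite Abelian Groups*, Vols. I and II, Academic Press, 1970 and 1973.

[Gi] E. Gillaspy, *K-theory and homotopies of 2-cocycles on transformation groups*, J. Operator Theory 73 (2015); arXiv:1402.3280.

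[Gr] D. Gruber, *Groups with graphical C(6) and C(7) small cancellation presentations*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1210.0178.

[Ha] K. Hasegawa, *KK-equivalence for amalgamated free product C\*-algebras*, arXiv:1510.02061.

[HK] N. Higson, G. Kasparov, *E-theory and KK-theory for groups which act properly and isometrically on Hilbert space*, Invent. Math. 144 (2001).

[HLS] N. Higson, V. Lafforgue, G. Skandalis, *Counterexamples to the Baum–Connes conjecture*, Geom. Funct. Anal. 12 (2002).

[Ka] P. Kasprzak, *Rieffel deformation via crossed products*, J. Funct. Anal. 257 (2009); arXiv:math/0606333.

[Kl] A. Kleppner, *Multipliers on abelian groups*, Math. Ann. 158 (1965).

[KS] G. Kasparov, G. Skandalis, *Groups acting properly on "bolic" spaces and the Novikov conjecture*, Ann. of Math. 158 (2003).

[LP] F. Latrémolière, J. Packer, *Noncommutative solenoids*, New York J. Math. 24A (2018).

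[LPS] A. Lubotzky, R. Phillips, P. Sarnak, *Ramanujan graphs*, Combinatorica 8 (1988).

[Lü] W. Lück, *Survey on classifying spaces for families of subgroups*, Progr. Math. 248 (2005); arXiv:math/0312378.

[MSS] A. Marcus, D. Spielman, N. Srivastava, *Interlacing families I: Bipartite Ramanujan graphs of all degrees*, Ann. of Math. 182 (2015).

[OA] OpenAI, *A torsion-free counterexample to reduced Baum–Connes injectivity*, preprint, 23 September 2026, github.com/openai/math.

[Os] D. Osajda, *Small cancellation labellings of some infinite graphs and applications*, Acta Math. 225 (2020); arXiv:1406.5015.

[PV] M. Pimsner, D. Voiculescu, *Exact sequences for K-groups and Ext-groups of certain cross-product C\*-algebras*, J. Operator Theory 4 (1980).

[Qu] D. Quillen, *Determinants of Cauchy–Riemann operators over a Riemann surface*, Funct. Anal. Appl. 19 (1985).

[Ri] M. A. Rieffel, *K-groups of C\*-algebras deformed by actions of ℝᵈ*, J. Funct. Anal. 116 (1993).

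[Ya] M. Yamashita, *Deformation of algebras associated with group cocycles*, arXiv:1107.2512.
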